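\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\En}{\mathcal E}
\newcommand{\Egs}{\mathcal E_{GS}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}
\title{Optimal bounds in the Threshold Theorem for the Yang--Mills heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that the Yang--Mills heat flow on $\R^4$ takes every $\dot H^1$ connection of energy $\En<2\Egs$ to a flat connection. Their proof gives a non-effective bound $\Q(\En)$ for the space-time $L^3$ norm of the curvature. For every compact structure group with nonabelian Lie algebra, we determine the best such bound up to absolute constants on the whole subthreshold range, and we show that
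$(2\Egs-\En)\Q(\En)^3\to\frac{3\sqrt6}{20\pi}\Egs^{5/2}$ at the threshold. We also prove that each half of the curvature stays less concentrated than an explicit expanding multiple of the instanton. Finally, we extend the theorem to data of arbitrarily large energy: the threshold need only be imposed on the energy carried by each range $\tau\le|F^\pm|\le K\tau$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper strengthens the Threshold Theorem of Oh and Tataru \cite{OT} for the Yang--Mills heat flow on $\R^4$. It has three aims:
\begin{itemize}
\item \emph{To find the optimal space-time bound.} We determine how large the caloric size of a subthreshold connection can be, including the exact constant in its divergence at the threshold (Theorem~\ref{t:opt}).
\item \emph{To compare arbitrary solutions with the ground state.} We prove a comparison principle that requires no symmetry and yields explicit pointwise decay (Theorem~\ref{t:comp}).
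\item \emph{To remove the restriction on the total energy.} We show that only the energy in a bounded range of curvature scales has to be below the threshold (Theorem~\ref{t:large}).
\end{itemize}
We first describe the setting. The results are stated, and compared with earlier work, in Section~\ref{s:results}.

\subsection{The Lie algebra}
Let $\mathbf G$ be a compact Lie group whose Lie algebra $\g$ is nonabelian, and fix an invariant inner product on $\g$. Multiplying the inner product by a constant does not affect the flow, so we may normalize it by
\begin{equation}\label{norm}
\max\{|[\xi,\xi']|:\ |\xi|=|\xi'|=1\}=4\sqrt6 .
\end{equation}

\subsection{Connections and the heat flow}
A connection is a $\g$-valued $1$-form $A$ on $\R^4$. It has covariant derivative $\D_j=\partial_j+[A_j,\cdot]$, curvature $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$, and \emph{tension field} $T_j=\D^\ell F_{\ell j}$. It is \emph{harmonic} if $T=0$. The Yang--Mills heat flow, in the local caloric gauge, is
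\begin{equation}\label{flow}
\partial_sA=T,\qquad A(0)=a .
\end{equation}
Following \cite{OT}, the \emph{caloric size} of $a$ is $\Q(a)=\|F\|_{L^3([0,\infty)\times\R^4)}$, with $\Q(a)=\infty$ if the solution is not global.

\subsection{Energy and the ground state}
We write $|F|^2=\sum_{i<j}|F_{ij}|^2$ and $\En[a]=\int|F|^2$. Both $\En$ and $\Q$ are invariant under $a(x)\mapsto\rho a(\rho x)$. Let $F=F^++F^-$ be the splitting into self-dual and anti-self-dual parts. For $a\in\dot H^1$ the characteristic number vanishes \cite[Lemma 6.7]{OT}, that is,
\begin{equation}\label{half}
\|F^+\|_{L^2}^2=\|F^-\|_{L^2}^2=\tfrac12\En[a].
\end{equation}
The ground state energy $\Egs$ is the least energy of a nonflat harmonic connection. It is attained by the standard instanton. Under \eqref{norm}, the instanton of scale $\sqrt\lambda$ has
\[
|F|=U_\lambda(x):=\frac{\lambda}{(\lambda+|x|^2)^2},\qquad\text{and}\qquad \Egs=\frac{\pi^2}6 .
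\]
These known facts are also recovered in Proposition~\ref{p:static}(2) and Section~\ref{ss:lower}.

\section{The main results}\label{s:results}
\subsection{Review of the Threshold Theorem}
Set
\[
\Q(\En)=\sup\{\Q(a):\ a\in\dot H^1,\ \En[a]\le\En\}.
\]
\begin{theorem}[{\cite[Theorems 2.11 and 6.6]{OT}}]\label{t:OT}
If $\En<2\Egs$, then $\Q(\En)<\infty$. In particular, every solution with $\dot H^1$ data of energy below $2\Egs$ is global and converges in $\dot H^1$ to a flat connection.
\end{theorem}
The constants in the estimates of \cite{OT} for the flow, its linearization and the caloric gauge depend on $\Q(\En)$. Theorem~\ref{t:OT} is proved there by contradiction, which gives no information on the size of $\Q(\En)$ unless $\En$ is small. We do not use Theorem~\ref{t:OT} below.

\subsection{The optimal caloric size}
\begin{theorem}[Optimal Threshold Theorem]\label{t:opt}
There is an absolute constant $C$, independent of $\mathbf G$, such that
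\begin{equation}\label{twosided}
C^{-1}\frac{\theta^3}{1-\theta}\le\Q(2\theta^2\Egs)^3\le C\frac{\theta^3}{1-\theta}\qquad(0<\theta<1).
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{\En\uparrow2\Egs}(2\Egs-\En)\,\Q(\En)^3=\frac{3\sqrt6}{20\pi}\,\Egs^{5/2}.
\end{equation}
\end{theorem}
Formula \eqref{limit} is independent of the normalization \eqref{norm}. It shows in particular that, for every $\mathbf G$, uniform bounds end exactly at $2\Egs$. The constant is attained asymptotically by a small instanton placed inside an anti-instanton.

\subsection{Comparison with the ground state}
For nonnegative $f,\bar f\in L^2(\R^4)$, we write $f\prec\bar f$ if
\[
\int(f^2-\tau^2)_+\le\int(\bar f^2-\tau^2)_+\qquad\text{for all }\tau\ge0 .
\]
This says that the density $f^2$ is less concentrated than $\bar f^2$. It implies $\|f\|_{L^p}\le\|\bar f\|_{L^p}$ for $2\le p\le\infty$, as one sees by integrating against $\tau^{p-3}d\tau$ when $2<p<\infty$.

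\begin{theorem}[Comparison Theorem]\label{t:comp}
Let $0<\theta<1$, and let $a\in\dot H^1$ satisfy $\En[a]\le2\theta^2\Egs$. Then for all $s>0$,
\begin{equation}\label{decay}
|F^\pm(s)|\prec\theta\,U_{\frac{16}3(1-\theta)s},\qquad\text{and hence}\qquad
\|F^\pm(s)\|_{L^\infty}\le\frac{3\theta}{16(1-\theta)s}.
\end{equation}
As $\theta\to1$, there are such solutions with $\sup_ss\|F^\pm(s)\|_{L^\infty}\ge\frac{1-o(1)}{8e(1-\theta)}$.
\end{theorem}
Thus the pointwise bound has the optimal order as $\theta\to1$. We determine its best constant only up to the factor $3e/2$.

\subsection{Data of large energy}
\begin{theorem}[Threshold Theorem for large energy]\label{t:large}
For every $0<\theta<1$ there are $K>1$ and $C$, depending only on $\theta$, with the following property. Suppose that $a\in\dot H^1$ satisfies, for both signs,
\begin{equation}\label{window}
\sup_{\tau>0}\int_{\{\tau\le|F^\pm|\le K\tau\}}|F^\pm|^2\le\theta^2\Egs .
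\end{equation}
Then the solution is global, converges in $\dot H^1$ to a flat connection, and $\Q(a)^3\le C\En[a]$.
\end{theorem}
By \eqref{half}, this contains Theorem~\ref{t:OT}. Condition \eqref{window} also holds when $F$ is small in weak $L^2$. It holds as well for the sum of any number of rescaled copies of a connection of energy less than $2\theta^2\Egs$, if the scales are far enough apart. By Theorem~\ref{t:opt}, the statement is false for $\theta=1$, whatever $K$ is. We have not optimized $K(\theta)$.

\begin{remark}[Other topological classes]
The proofs of \eqref{decay} and of the upper bound in \eqref{twosided} treat $F^+$ without using any bound on $F^-$. They apply to every regular flow (Section~\ref{s:prelim}) with $\|F^+(0)\|_{L^2}^2\le\theta^2\Egs$, in any topological class. For such a flow, \eqref{decay} holds for $F^+$ and $\iint|F^+|^3\le C\theta^3/(1-\theta)$, however large the total energy is.
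\end{remark}

\begin{remark}[Earlier work]
The value $2\Egs$ comes from the elliptic gap theorem of Gursky, Kelleher and Streets \cite{GKS}. Waldron exploited the splitting $F=F^++F^-$ along the flow in \cite{W1}, and excluded finite-time singularities at all energies in \cite{W2}. The results closest to ours are the parabolic gap theorems of Dayaprema and Waldron \cite{DW1,DW2}. In \cite[Section 4]{DW2} they prove $\|F^+(s)\|_{L^\infty}\le C/s$ below the self-dual threshold on ALE spaces, including $\R^4$. Their constant is obtained by contradiction, and depends on the rank, the distance to the threshold and a bound for the total energy. Waldron and Yin \cite{WY} study the elliptic equation near instanton--anti-instanton pairs. For the focusing wave equation, the analogue of \eqref{limit} is due to Duyckaerts and Merle \cite{DM}; there the divergence is logarithmic.
\end{remark}

\begin{remark}[On the method]
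As in \cite{GKS}, we combine the Bochner formula with the refined Kato inequality \cite{R} and a sharp Sobolev inequality. These tools are normally applied when $T=0$. We keep the exact error term in $T$ (Lemma~\ref{l:point}). With the weight $|F^+|^{-1/2}$, this term becomes the pairing of $T$ with the dilation mode of the instanton, and the matching sharp inequality is one of Del Pino and Dolbeault \cite{DPD}. This is the source of \eqref{limit}. With the weight $|F^+|^{-1}$, the term cancels against one in the local energy identity, which leads to Theorem~\ref{t:comp}. Comparison of concentrations goes back to Talenti \cite{T2}; for a parabolic problem with a critical mass, see \cite{DN}. The slowly varying weights used for Theorem~\ref{t:large} are modeled on frequency envelopes. The lower bounds use the equivariant reduction of \cite{SST}, with Yung's instanton--anti-instanton ansatz \cite{Y,V} as a barrier.
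\end{remark}

\section{Notation and preliminaries}\label{s:prelim}
From now on $E=\pi^2/6$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^4)}$. Implicit constants are absolute, except where a subscript is shown and in the compactness argument of Section~\ref{ss:upper}. For a vector field $X$ we put $(\iota_XF)_j=X^iF_{ij}$. Then
\begin{equation}\label{contr}
\la\iota_XF^\pm,\iota_YF^\pm\ra=\tfrac12|F^\pm|^2\,X\cdot Y .
\end{equation}

\subsection{Regular connections and the local theory}
A smooth connection is \emph{regular} if $F$ and all its covariant derivatives are in $L^2$. They are then bounded and vanish at infinity, and $|F^\pm|$ is Lipschitz and lies in $H^1$. A smooth solution of \eqref{flow} on a compact time interval is \emph{regular} if these $L^2$ norms are bounded in time. Let $\dot H^\infty=\bigcap_{n\ge1}\dot H^n$. We use the following facts from \cite[Section 5]{OT}.
\begin{enumerate}
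\item Each $a\in\dot H^1$ has a maximal solution $A\in C([0,s_*);\dot H^1)$. If $F\in L^3([0,s_*)\times\R^4)$, then $s_*=\infty$ and $A(s)$ converges in $\dot H^1$ to a flat connection.
\item If $a_n\to a$ in $\dot H^1$ and $s_1<s_*$, then $A_n$ exists on $[0,s_1]$ for large $n$, and $A_n\to A$ in $C([0,s_1];\dot H^1)$.
\item If $a\in\dot H^\infty$ and $s_1<s_*$, then $A$ is bounded in every $\dot H^n$ on $[0,s_1]$, and is unique in this class. In particular it is regular.
\end{enumerate}
By these facts and Fatou's lemma, it suffices to prove our upper bounds a priori, for $a\in\dot H^\infty$.

In Section~\ref{ss:upper} we also use two theorems of Uhlenbeck \cite{U1,U2}; see also \cite{We}. First, a sequence of smooth connections with curvature bounded in $L^4(\R^4)$ has a subsequence that converges weakly in $W^{1,4}_{loc}$ after gauge transformations. Second, a weakly harmonic $W^{1,4}_{loc}$ connection of finite energy is gauge equivalent to one that extends smoothly to a bundle over $S^4$. In particular it is gauge equivalent to a regular connection.

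\subsection{Sharp inequalities}
Let $h(w)=3w^2-2w^3$. We have $-\Delta U_\lambda^{1/2}=8U_\lambda^{3/2}$, and
\begin{equation}\label{ints}
\begin{gathered}
\int_{B_r}U_\lambda^2=E\,h\Big(\frac{r^2}{\lambda+r^2}\Big),\qquad \int|x|^2U_\lambda^2=2\lambda E,\\
\int U_\lambda^{5/2}=\frac{E}{2\sqrt\lambda},\qquad\int U_\lambda^3=\frac{3E}{10\lambda},\qquad\|\nabla U_\lambda^{1/2}\|_2^2=8E .
\end{gathered}
\end{equation}
The sharp Sobolev inequality \cite{T1} is
\begin{equation}\label{sob}
8E^{1/2}\|\varphi\|_4^2\le\|\nabla\varphi\|_2^2,
\end{equation}
with equality for multiples of $U_\lambda^{1/2}$. We also need \cite[Theorem 1]{DPD} with $d=4$ and $p=5/3$, applied to $g^{3/4}$. For $0\le g\in L^2$ with $\nabla g^{3/4}\in L^2$, it reads
\begin{equation}\label{gn}
16\int g^{5/2}\le E^{-1/2}\|g\|_2\cdot\tfrac{16}9\|\nabla g^{3/4}\|_2^2 ,
\end{equation}
with equality exactly when $g=cU_\lambda(\cdot-x_0)$.

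\section{Fixed-time estimates for the self-dual curvature}
Let $A$ be a regular connection. We set
\[
f=|F^+|,\qquad J_i=\sum_j\la F^+_{ij},T_j\ra,\qquad V=J/f,
\]
with $V=0$ where $f=0$. By \eqref{contr}, $|V|\le|T|/\sqrt2$. Reversing the orientation turns each statement about $F^+$ into one about $F^-$.

\subsection{The pointwise inequality}
\begin{lemma}\label{l:point}
Almost everywhere in $\R^4$, and everywhere in $\{f>0\}$,
\begin{equation}\label{point}
\dv(J-f\nabla f)+\tfrac32|\nabla f|^2-V\cdot\nabla f\le16f^3+\tfrac12|T|^2 .
\end{equation}
Also,
\begin{equation}\label{h1}
\|\nabla f\|_2^2\le\|\D F^+\|_2^2\le16\|f\|_3^3+\tfrac12\|T\|_2^2 .
\end{equation}
Along a regular flow,
\begin{equation}\label{energy}
\partial_sf^2=2\dv J-|T|^2,\qquad\frac{d}{ds}\|f\|_2^2=-\|T\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
The Bianchi identity gives $\D^\ell F^+_{\ell j}=\frac12T_j$. Hence
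\[
\sum_{i<j}\la\D_iT_j-\D_jT_i,F^+_{ij}\ra=\dv J-\tfrac12|T|^2 .
\]
Since $\partial_sF_{ij}=\D_iT_j-\D_jT_i$ along the flow, this proves \eqref{energy}. The Bianchi identity also gives
$\D_iT_j-\D_jT_i=\D^\ell\D_\ell F_{ij}+2\sum_\ell[F_{i\ell},F_{\ell j}]$.
As $\Lambda^+$ and $\Lambda^-$ are commuting ideals of $\mathfrak{so}(4)$, we obtain
\begin{equation}\label{boch}
\dv(J-f\nabla f)+|\D F^+|^2=\tfrac12|T|^2+\sum_{i,j,\ell}\la[F^+_{i\ell},F^+_{\ell j}],F^+_{ij}\ra .
\end{equation}
Put $\Phi_k=\sqrt2F^+_{1k}$ for $k=2,3,4$, so that $|\Phi|=f$. The last sum has $24$ terms with distinct indices, each equal to $\pm2^{-3/2}\la[\Phi_2,\Phi_3],\Phi_4\ra$, and the others vanish. By \eqref{norm}, it is at most $24\cdot2^{-3/2}\cdot4\sqrt6\cdot3^{-3/2}f^3=16f^3$. Integration gives \eqref{h1}. We also get \eqref{point} almost everywhere on $\{f=0\}$, where $\nabla f=0$.

At a point where $f>0$, rotate the coordinates so that $\nabla f=(p,0,0,0)$. Let $C_2=\D_3\Phi_4-\D_4\Phi_3$, and define $C_3,C_4$ cyclically. Then $T_k/\sqrt2=\D_1\Phi_k-C_k$, so $V_1=p-\la\Phi,C\ra/f$. Therefore
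\[
|\D F^+|^2\ge|\D_1\Phi|^2+\tfrac12|C|^2\ge p^2+\tfrac12(p-V_1)^2\ge\tfrac32|\nabla f|^2-V\cdot\nabla f .
\]
Inserting this in \eqref{boch} proves \eqref{point}.
\end{proof}

Multiplying \eqref{point} by a bounded Lipschitz function $\psi\ge0$ and integrating, we get
\begin{equation}\label{weighted}
\int\psi\big(\tfrac32|\nabla f|^2-V\cdot\nabla f\big)+f\nabla\psi\cdot(\nabla f-V)\le\int\psi\big(16f^3+\tfrac12|T|^2\big).
\end{equation}

\subsection{Truncated weights}
The natural weights $f^{-1}$ and $f^{-1/2}$ are unbounded, so we cut them off at a level $\tau>0$. Let $\omega(y)=\min(y,1/y)$, with $\omega(0)=0$, and set
\begin{gather*}
u_\tau=(\sqrt f-\sqrt\tau)_+,\qquad I_\tau=\int_{\{f>\tau\}}f^{-1/2}|\nabla f|^2,\\
m_\tau=\int f^2\omega(f/\tau)^{1/4},\qquad t_\tau^2=\int|T|^2\omega(f/\tau)^{1/2}.
\end{gather*}
\begin{lemma}
For $0<\tau<L\le\infty$,
\begin{align}
\|\nabla u_\tau\|_2^2&\le8\|f\|_2^2+\tau^{-1}t_\tau^2,\label{A}\\
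I_\tau&\le16\int f^{5/2}+\int V\cdot\nabla u_\tau+\tau^{-1/2}t_\tau^2,\label{B}\\
16\int\min(f,L)^{5/2}&\le E^{-1/2}\|\min(f,L)\|_{L^2(\{f>\tau\})}\,I_\tau+54\,\tau^{1/2}m_\tau.\label{C}
\end{align}
\end{lemma}
\begin{proof}
For $\beta\in\{\frac12,1\}$, use \eqref{weighted} with $\psi=\min(f^{-\beta},\tau^{-\beta-1}f)\le\tau^{-\beta}\omega(f/\tau)^{1/2}$. On $\{f\le\tau\}$ the integrand on the left is $\psi(\frac52|\nabla f|^2-2V\cdot\nabla f)\ge-\frac15\psi|T|^2$. Thus
\[
(\tfrac32-\beta)\int_{\{f>\tau\}}f^{-\beta}|\nabla f|^2\le16\int f^{3-\beta}+(1-\beta)\int_{\{f>\tau\}}f^{-\beta}V\cdot\nabla f+\tau^{-\beta}t_\tau^2 .
\]
This gives \eqref{A} and \eqref{B}. For \eqref{C}, apply \eqref{gn} to $g=(\min(f,L)^{3/4}-\tau^{3/4})_+^{4/3}$. We have $\frac{16}9\|\nabla g^{3/4}\|_2^2\le I_\tau$, and by the mean value theorem
\[
\min(f,L)^{5/2}-g^{5/2}\le\tfrac{10}3\tau^{1/2}f^2\omega(f/\tau)^{1/4}.\qedhere
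\]
\end{proof}

\subsection{A lower bound for the tension field}
Suppose that $\|f\|_2^2=\theta^2E$ with $\theta\le1$. Combining \eqref{B} with \eqref{C} for $L=\infty$, we obtain
\begin{equation}\label{key}
16(1-\theta)\int f^{5/2}\le\theta\int V\cdot\nabla u_\tau+\tau^{-1/2}\|T\|_2^2+54\,\tau^{1/2}m_\tau .
\end{equation}
\begin{proposition}\label{p:static}
Let $A$ be regular, with $\|f\|_2^2=\theta^2E$ and $0<\theta\le1$.
\begin{enumerate}
\item If $\theta<1$, then $\|f\|_3^3\lesssim\theta(1-\theta)^{-2}\|T\|_2^2$.
\item If $T=0$, then $\theta=1$ and $f=U_\lambda(\cdot-x_0)$ for some $\lambda$ and $x_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $T=0$, let $\tau\to0$ in \eqref{B} to get $\frac{16}9\|\nabla f^{3/4}\|_2^2\le16\int f^{5/2}$. This forces $\theta=1$ and equality in \eqref{gn}, which proves (2).

For (1), we therefore have $t:=\|T\|_2>0$. Taking $\tau=t^2$ in \eqref{A} and \eqref{key} gives $(1-\theta)\int f^{5/2}\lesssim t$. Put $N=\|f\|_3^3$. By \eqref{h1} and \eqref{sob}, $\|f\|_4^2\lesssim N+t^2$, and so
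\[
N\le\Big(\int f^{5/2}\Big)^{2/3}\|f\|_4^{4/3}\lesssim\Big(\frac t{1-\theta}\Big)^{2/3}(N+t^2)^{2/3}.
\]
Considering $N\ge t^2$ and $N<t^2$ separately, we find $N+t^2\lesssim(1-\theta)^{-2}t^2$. Finally, $N\le\|f\|_2\|f\|_4^2\lesssim\theta(N+t^2)$.
\end{proof}

\section{The Threshold Theorems}
\subsection{Subthreshold energy}\label{ss:sub}
We prove the upper bound in \eqref{twosided}. Along a regular flow write $\|f(s)\|_2^2=\vartheta(s)^2E$, with $\vartheta(0)\le\theta$. By \eqref{energy},
\begin{equation}\label{theta}
\|T\|_2^2\,ds=-2E\vartheta\,d\vartheta .
\end{equation}
Proposition~\ref{p:static}(1) now gives
\[
\iint f^3\,dx\,ds\lesssim\int_0^\theta\frac{\vartheta^2\,d\vartheta}{(1-\vartheta)^2}\le\frac{\theta^3}{1-\theta}.
\]
By \eqref{half}, the same holds for $F^-$. The local theory then gives global existence, convergence to a flat connection and the asserted bound.

\subsection{Large energy}
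Call a continuous function $\phi:[0,\infty)\to[0,1]$ an \emph{$\eps$-weight} if, on $(0,\infty)$, it is positive and locally Lipschitz with $|y\phi'(y)|\le\eps\phi(y)$. Examples are $\phi=1$ and $\phi_\tau(y)=\omega(y/\tau)^\eps$. Integrations by parts against $\phi(f)$ are justified by first using $\phi(\max(f,\sigma))$ and then letting $\sigma\to0$.

\begin{lemma}\label{l:weight}
For $0<\theta<1$ there are $\eps_\theta\in(0,\frac14]$ and $C_\theta$ such that the following holds for $0<\eps\le\eps_\theta$. If $A$ is regular and
\begin{equation}\label{env}
\sup_{\tau>0}\int f^2\phi_\tau(f)\le\theta^2E,
\end{equation}
then every $\eps$-weight $\phi$ satisfies
$\int\phi(f)(f^3+|\nabla f|^2)\le C_\theta\int\phi(f)|T|^2$.
\end{lemma}
\begin{proof}
Put $\eta=1-\theta$ and $\delta=c\eta$, with $c$ a small absolute constant.

\step{Step 1: Reduction to one level}
By \eqref{weighted} with $\psi=\phi(f)$,
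\begin{equation}\label{wgrad}
\int\phi(f)|\nabla f|^2\lesssim\int\phi(f)(f^3+|T|^2).
\end{equation}
For $k\in\mathbb Z$ let $\Omega_k=\{2^k<f\le2^{k+1}\}$ and $E_k=\int_{\Omega_k}f^2$. By \eqref{env}, $E_k\lesssim1$. The Sobolev inequality for $(\min(f,2^k)-2^{k-1})_+$ gives $2^{2k}|\Omega_k|^{1/2}\lesssim\int_{\Omega_{k-1}}|\nabla f|^2$. Hence
\begin{equation}\label{dyadic}
\int_{\Omega_k}f^3\lesssim E_k^{1/2}\int_{\Omega_{k-1}}|\nabla f|^2 .
\end{equation}
Call $k$ \emph{heavy} if $E_k>\delta^2$. Summing \eqref{dyadic} over the other indices, we get
\[
\int\phi(f)f^3\lesssim\delta\int\phi(f)|\nabla f|^2+\sum_{k\text{ heavy}}2^k\phi(2^k).
\]
The first term on the right is absorbed using \eqref{wgrad}. If there are no heavy indices, we are done. Otherwise there is a largest one, $k_*$, since $f$ is bounded. With $L=2^{k_*+1}$, the last sum is $\lesssim L\phi(L)$. It remains to show that
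\begin{equation}\label{top}
L\phi(L)\lesssim_\theta\int\phi(f)|T|^2 .
\end{equation}

\step{Step 2: The highest heavy level}
Let $\tau=c'\eta^2\delta^4L$, with $c'$ a small absolute constant. The ratio $L/\tau$ depends only on $\theta$, so we can choose $\eps_\theta$ with $(L/\tau)^{\eps_\theta/2}\theta\le1-\frac34\eta$. On $\{f>\tau\}$ we have $\min(f,L)^2\le(L/\tau)^\eps f^2\phi_\tau(f)$. Also $m_\tau\le E$ by \eqref{env}. Thus \eqref{C} gives
\[
16\int\min(f,L)^{5/2}\le(1-\tfrac34\eta)I_\tau+C\tau^{1/2}.
\]
Applying \eqref{dyadic} for $k>k_*$ gives $\int_{\{f>L\}}f^{5/2}\lesssim\delta I_\tau$. For small $c$, therefore,
\[
16\int f^{5/2}\le(1-\tfrac12\eta)I_\tau+C\tau^{1/2}.
\]
On the other hand, \eqref{B} and the Cauchy--Schwarz inequality give
\[
(1-\tfrac14\eta)I_\tau\le16\int f^{5/2}+C\eta^{-1}\tau^{-1/2}t_\tau^2 .
\]
Together these imply
\[
\eta\int f^{5/2}\lesssim\tau^{1/2}+\eta^{-1}\tau^{-1/2}t_\tau^2 .
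\]
Since $k_*$ is heavy, the left side is at least $\eta\delta^2(L/2)^{1/2}=(\tau/(2c'))^{1/2}$. For small $c'$ we conclude that $t_\tau^2\gtrsim\eta\tau$. Finally, $\phi(\tau)\omega(f/\tau)^{1/2}\le\phi(f)$ and $L\phi(L)\lesssim_\theta\tau\phi(\tau)$. This proves \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Fix $\theta<\theta_1<\theta_2<1$. Then fix $\eps\le\eps_{\theta_2}$ so small that
\[
\tfrac2{2-\eps}\theta^2<\theta_1^2,\qquad\tfrac{2+\eps}2\theta_1^2\le\theta_2^2,\qquad2\eps^2C_{\theta_2}\le1 .
\]
Let $G_\tau(y)=\int_0^y2z\phi_\tau(z)\,dz$ and $H(f)=\sup_\tau\int G_\tau(f)$. We have
\[
\tfrac2{2+\eps}\,y^2\phi_\tau(y)\le G_\tau(y)\le\tfrac2{2-\eps}\,y^2\phi_\tau(y),\qquad|G_\tau(y)-G_\tau(z)|\le|y^2-z^2|.
\]
In particular $H$ is continuous on $L^2$. Cover $(0,\infty)$ by the intervals $[K^{k-1/2}\tau,K^{k+1/2}\tau]$, $k\in\mathbb Z$. Then \eqref{window} gives, for $K$ large,
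\[
H(f(0))\le\tfrac2{2-\eps}\theta^2E\Big(1+2\sum_{k\ge1}K^{-\eps(k-1/2)}\Big)<\theta_1^2E .
\]
This strict inequality persists under approximation in $\dot H^1$, so we may assume $a\in\dot H^\infty$.

As long as $H(f(s))\le\theta_1^2E$, Lemma~\ref{l:weight} applies with $\theta_2$. By \eqref{energy},
\begin{align*}
\frac d{ds}\int G_\tau(f)&=-\int\phi_\tau(f)|T|^2-2\int f\phi_\tau'(f)\,V\cdot\nabla f\\
&\le-\big(1-\eps\sqrt{2C_{\theta_2}}\big)\int\phi_\tau(f)|T|^2\le0 .
\end{align*}
By continuity, $H(f(s))<\theta_1^2E$ on the whole interval of existence. Lemma~\ref{l:weight} with $\phi=1$ now yields $\iint f^3\le C_{\theta_2}\iint|T|^2\le\frac12C_{\theta_2}\En[a]$. The same holds for $F^-$, and the local theory completes the proof.
\end{proof}

\section{Comparison with the ground state}
\begin{proposition}\label{p:comp}
Let $A$ be a regular flow on $[0,s_1]$, and let $0<\theta\le1$ and $\lambda_0>0$. If $f(0)\prec\theta U_{\lambda_0}$, then $f(s)\prec\theta U_{\lambda(s)}$ for $0\le s\le s_1$, where $\lambda(s)=\lambda_0+\frac{16}3(1-\theta)s$.
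\end{proposition}
\begin{proof}
Put $\bar f=\theta U_{\lambda(s)}$ and $\Lambda(s,\sigma)=\int(f(s)^2-\sigma^2)_+$, and define $\bar\Lambda$ from $\bar f$ in the same way. Let $\eps(s)=\eps_0e^{33s/\lambda_0}$ with $\eps_0>0$. It suffices to prove that $\Lambda<\bar\Lambda+\eps$. Suppose that this fails.

\step{Step 1: The first contact}
The function $\Lambda$ is continuous and vanishes for large $\sigma$. So there are a first time $s_0>0$ and a level $\tau$ with $\Lambda(s_0,\tau)=\bar\Lambda(s_0,\tau)+\eps(s_0)$. By \eqref{energy}, $\Lambda(s,0)\le\theta^2E=\bar\Lambda(s,0)$, so $\tau>0$. Let $\Omega=\{f(s_0)>\tau\}$ and $B=\{\bar f(s_0)>\tau\}$. The set $\Omega$ is open, bounded and nonempty. For $s\le s_0$ and $\sigma>0$,
\[
\int_\Omega(f(s)^2-\sigma^2)\le\bar\Lambda(s,\sigma)+\eps(s),
\]
with equality at $(s_0,\tau)$. Differentiating in $\sigma$ and in $s$, we find at time $s_0$ that
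\begin{equation}\label{contact}
|\Omega|=|B|,\qquad\int_\Omega f^2=\int_B\bar f^2+\eps,\qquad\int_\Omega\partial_sf^2\ge\int_B\partial_s\bar f^2+\frac{33}{\lambda_0}\eps .
\end{equation}
In particular $B$ is a nonempty ball, and $\tau<1/\lambda_0$. From now on we work at time $s_0$.

\step{Step 2: The energy in a superlevel set}
Dividing \eqref{point} by $f$, we see that the terms $V\cdot\nabla f$ cancel:
\[
\dv V\le\Delta f-2|\nabla\sqrt f|^2+16f^2+\frac{|T|^2}{2f}\qquad\text{in }\Omega .
\]
The field $(f-\tau)_+V$ is Lipschitz and compactly supported, so $\int_\Omega\dv J=\tau\int_\Omega\dv V$. Since $\tau/f<1$ in $\Omega$, \eqref{energy} gives
\begin{equation}\label{level}
\int_\Omega\partial_sf^2\le2\tau\int_\Omega\big(\Delta f-2|\nabla\sqrt f|^2+16f^2\big).
\end{equation}

\step{Step 3: The Laplacian term}
We claim that $\int_\Omega\Delta f\le\int_B\Delta\bar f$. Let $\mu(\sigma)=|\{f>\sigma\}|$, define $\bar\mu$ likewise, and set $\Gamma(\sigma)=-\int_{\{f>\sigma\}}\Delta f$. The function $\Gamma$ is right continuous for $\sigma>0$. Integration by parts against $(\min(f,\sigma)-\tau)_+$ gives $\int_{\{\tau<f\le\sigma\}}|\nabla f|^2=\int_\tau^\sigma\Gamma$.

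Since $\Lambda-\bar\Lambda$ is maximal at $\tau$, we have $\int_\tau^\sigma y(\mu(y)-\bar\mu(y))\,dy\ge0$ for $\sigma>\tau$. Hence there are $\sigma_n\downarrow\tau$ with $\mu(\sigma_n)\ge\bar\mu(\sigma_n)$. Let $P(v)$ be the perimeter of a ball of volume $v$. By the coarea formula and the isoperimetric and Cauchy--Schwarz inequalities,
\[
(\sigma_n-\tau)^2P(\bar\mu(\sigma_n))^2\le\Big(\int_{\{\tau<f\le\sigma_n\}}|\nabla f|\Big)^2\le(\bar\mu(\tau)-\bar\mu(\sigma_n))\int_\tau^{\sigma_n}\Gamma .
\]
In the limit, $\Gamma(\tau)\ge P(|B|)^2/|\bar\mu'(\tau)|=\int_{\partial B}|\nabla\bar f|=-\int_B\Delta\bar f$, as claimed.

\step{Step 4: The gradient term}
Let $u_\tau^*$ be the symmetric decreasing rearrangement of $u_\tau$. Define $\varphi=\sqrt\tau+u_\tau^*$ in $B$, and $\varphi=\bar f^{1/2}$ outside $B$. By \eqref{contact}, $\varphi\in\dot H^1$ and $\|\varphi\|_4\ge\|\bar f^{1/2}\|_4$. Since $\bar f^{1/2}$ is extremal in \eqref{sob}, we get $\|\nabla\varphi\|_2\ge\|\nabla\bar f^{1/2}\|_2$. The P\'olya--Szeg\H o inequality then gives
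\[
\int_\Omega|\nabla\sqrt f|^2\ge\int_B|\nabla\varphi|^2\ge\int_B|\nabla\bar f^{1/2}|^2 .
\]

\step{Step 5: Conclusion}
Let $r$ be the radius of $B$ and $w=r^2/(\lambda+r^2)$, so that $\tau=\theta(1-w)^2/\lambda$. Note that $\Delta\bar f-2|\nabla\bar f^{1/2}|^2=-16\bar f^2/\theta$. Inserting Steps 3 and 4 in \eqref{level} and using \eqref{ints}, we obtain
\[
\int_\Omega\partial_sf^2\le-32\tau\frac{1-\theta}\theta\int_B\bar f^2+32\tau\eps=-32\tau\theta(1-\theta)Ew^2(3-2w)+32\tau\eps .
\]
On the other hand,
\[
\int_B\partial_s\bar f^2=-6\theta^2Ew^2(1-w)^2\lambda'/\lambda=-32\tau\theta(1-\theta)Ew^2 .
\]
Since $3-2w\ge1$ and $\tau<1/\lambda_0$, this contradicts \eqref{contact}.
\end{proof}

\begin{proof}[Proof of \eqref{decay}]
Consider a regular flow with $\|f(0)\|_2^2\le\theta^2E$, and let $\theta<\theta'<1$. As $\lambda_0\to0$, we have $\int(\theta'^2U_{\lambda_0}^2-\tau^2)_+\to\theta'^2E$ uniformly for $\tau\le\|f(0)\|_\infty$. Hence $f(0)\prec\theta'U_{\lambda_0}$ for small $\lambda_0$. Apply Proposition~\ref{p:comp}, then let $\lambda_0\to0$ and $\theta'\to\theta$. The relation $\prec$ is closed under $L^2$ limits, so the result extends to $\dot H^1$ data.
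\end{proof}

\section{Sharp asymptotics at the threshold}
Since $2E-2\theta^2E\sim4E(1-\theta)$ and $\sqrt{6E}=\pi$, formula \eqref{limit} is equivalent to
\begin{equation}\label{goal}
\lim_{\theta\uparrow1}(1-\theta)\,\Q(2\theta^2E)^3=\frac{3E}{80}.
\end{equation}

\subsection{The upper bound}\label{ss:upper}
We need the best constant in Proposition~\ref{p:static}(1) as $\theta\to1$, for the full curvature. The difficulty is that $F^+$ and $F^-$ may concentrate at the same place.

\begin{proposition}\label{p:sharp}
Let $a_n\in\dot H^\infty$ have energy $2\theta_n^2E$, where $0<\eta_n:=1-\theta_n\to0$. Then
\[
\liminf_{n\to\infty}\frac{\|T_n\|_2^2}{\eta_n^2\|F_n\|_3^3}\ge\frac{160}3 .
\]
\end{proposition}
\begin{proof}
By scaling, assume $\|F_n\|_3=1$. We pass to subsequences freely, and may assume that $\|T_n\|_2/\eta_n$ has a finite limit. Write $f_n^\pm=|F_n^\pm|$ and $N_\pm=\lim\|f_n^\pm\|_3^3$. By \eqref{h1}, $\D F_n$ is bounded in $L^2$, and so $F_n$ is bounded in $L^4$. Reversing the orientation if necessary, assume $N_+>0$.

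\step{Step 1: The profile}
Summing the Sobolev inequality over unit cubes gives $\|f\|_3^3\lesssim\sup_x\|f\|_{L^2(B_1(x))}\|f\|_{H^1}^2$. So there are points $x_n^+$ with $\|f_n^+\|_{L^2(B_1(x_n^+))}\gtrsim1$. Translate $x_n^+$ to the origin. By Uhlenbeck's theorems, after gauge transformations, $a_n$ converges weakly in $W^{1,4}_{loc}$ to a regular harmonic connection, whose curvature we call $F$. Since $\D F_n$ is bounded in $L^2$, we have $F_n\to F$ in $L^2_{loc}$ and almost everywhere.

Thus $0<\|F^+\|_2^2\le E$, and Proposition~\ref{p:static}(2) shows that $|F^+|=U:=U_{\lambda_+}(\cdot-x_+)$ for some $\lambda_+$ and $x_+$. No energy of $F_n^+$ is lost in the limit, so $F_n^+\to F^+$ in $L^p$ for $2\le p<4$. In particular $N_+=3E/(10\lambda_+)$. Let $\TT$ be the weak $L^2$ limit of $T_n/\eta_n$.

\step{Step 2: The dilation mode}
Let $Z_+=\iota_{x-x_+}F^+$. By \eqref{contr} and \eqref{ints}, $\|Z_+\|_2^2=\lambda_+E$. We claim that
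\begin{equation}\label{mode}
\la\TT,Z_+\ra_{L^2}\le-4E,\qquad\text{and hence}\qquad\|\TT\|_2^2\ge\frac{16E}{\lambda_+}=\frac{160}3N_+ .
\end{equation}
Since $f_n^+\to U>0$ in $L^2$ and almost everywhere, the quantity $m_\tau$ for $f_n^+$ tends to zero along every sequence $\tau=\tau_n\to0$. So we can choose $k_n\to\infty$ so slowly that $\tau_n=k_n^2\eta_n^2\to0$ and $k_nm_{\tau_n}\to0$.

Let $u_n=(\sqrt{f_n^+}-\sqrt{\tau_n})_+$. Then $u_n\to\sqrt U$ in $L^4_{loc}$, and by \eqref{A}, $\limsup\|\nabla u_n\|_2^2\le8E=\|\nabla\sqrt U\|_2^2$. Hence $\nabla u_n\to\nabla\sqrt U$ strongly in $L^2$. As $F_n^+/f_n^+\to F^+/U$ boundedly almost everywhere, it follows that
\[
(f_n^+)^{-1}\iota_{\nabla u_n}F_n^+\to U^{-1}\iota_{\nabla\sqrt U}F^+=-2\lambda_+^{-1/2}Z_+\qquad\text{in }L^2 .
\]
The inner product of the left side with $T_n$ is $\int V_n\cdot\nabla u_n$. Divide \eqref{key}, with $\tau=\tau_n$, by $\eta_n$. Its last two terms become $O(1/k_n)$ and $54k_nm_{\tau_n}$, so in the limit
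\[
8E\lambda_+^{-1/2}=16\int U^{5/2}\le-2\lambda_+^{-1/2}\la\TT,Z_+\ra_{L^2}.
\]
This is \eqref{mode}.

\step{Step 3: Separated profiles}
If $N_-=0$, then $N_+=1$ and \eqref{mode} finishes the proof. Otherwise, Steps 1 and 2 also apply to $F_n^-$, with centers $x_n^-$. Suppose that $|x_n^+-x_n^-|\to\infty$. Then $1=\lim\|F_n\|_3^3=N_++N_-$. The two weak limits of $T_n/\eta_n$ come from disjoint regions, so their squared norms add up to at most $\lim\|T_n/\eta_n\|_2^2$. Again \eqref{mode} finishes the proof.

It remains to treat the case where $x_n^+-x_n^-$ is bounded. Then a single translation serves for both signs. We have $F_n\to F$ in $L^2\cap L^3$, and we may place the origin so that $|F^\pm|=U_{\lambda_\pm}(\cdot\mp y)$ for some $y\in\R^4$. Step 2 gives $\la\TT,Z_\pm\ra_{L^2}\le-4E$ for $Z_\pm=\iota_{x\mp y}F^\pm$.

\step{Step 4: A Pohozaev identity}
We show that
\begin{equation}\label{poho}
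\la\TT,\iota_xF\ra_{L^2}=0 .
\end{equation}
Put $r=|x|$, $R=\eta_n^{-2/5}$ and $W=\min(r,R)^5$, and let $f=f_n^\pm$. The function $k=r\partial_rW/W$ takes only the values $5$ and $0$. Adding $\int\dv(2Wf^2x/r^2)=0$, we find
\[
\int\tfrac32W|\nabla f|^2+f\nabla W\cdot\nabla f=\int W\Big(\tfrac32|\nabla f|^2+(k+4)\frac{f\partial_rf}r+2(k+2)\frac{f^2}{r^2}\Big).
\]
For both values of $k$ we have $(k+4)^2<12(k+2)$. So the right side is $\gtrsim Y:=\int W(|\nabla f|^2+f^2/r^2)$. By \eqref{weighted} with $\psi=W$ and the Cauchy--Schwarz inequality,
\[
Y\lesssim\int Wf^3+R^5\|T_n\|_2^2\lesssim R_0^5+\|f\|_{L^2(\{r>R_0\})}Y+1
\]
for any $R_0$. In the last step we used $\|W^{1/2}f\|_4^2\lesssim Y$. Since $F_n$ converges in $L^2$, a fixed large $R_0$ lets us absorb the middle term. Therefore
\begin{equation}\label{tail}
\int_{\{r<R\}}r^3|F_n|^2\lesssim1 .
\end{equation}

The stress-energy tensor $S_{ij}=\sum_\ell\la F_{i\ell},F_{j\ell}\ra-\frac12\delta_{ij}|F|^2$ of any smooth connection is symmetric and trace free, and satisfies $X^j\partial^iS_{ij}=\la T,\iota_XF\ra$; see \cite[Section 2]{W2}. Apply this to $a_n$ with $X=\chi(x/R)x$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. By \eqref{tail},
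\[
|\la T_n,\iota_XF_n\ra_{L^2}|\lesssim\int_{\{R/2<r<R\}}|F_n|^2\lesssim R^{-3}=\eta_n^{6/5}.
\]
Also by \eqref{tail}, $\iota_XF_n\to\iota_xF$ in $L^2$. Dividing by $\eta_n$ gives \eqref{poho}.

\step{Step 5: Overlapping profiles}
Write $\iota_xF=Z_++Z_-+Z_0$, with $Z_0=\iota_y(F^+-F^-)$. We check that the three terms are orthogonal in $L^2$. Self-dual and anti-self-dual matrices commute, so \eqref{contr} gives $\la\iota_XF^+,\iota_{X'}F^-\ra=\frac12S(X,X')$. For the harmonic limit, $S$ is divergence free and $O(r^{-8})$. Hence $\int S^{ij}\partial_i\partial_jq=0$ for every polynomial $q$ of degree at most four. Take for $q$ the quadratic polynomials, $|x|^2x^i$ and $|x|^4$, and recall that $S$ is trace free. We obtain $\int S(X,X')=0$ whenever $X$ and $X'$ are combinations of $x$ and constant vectors. Moreover, $\la Z_\pm,\iota_yF^\pm\ra_{L^2}=0$ by \eqref{contr} and radial symmetry. This proves the orthogonality, and also gives $\|Z_0\|_2^2=|y|^2E$.

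By \eqref{poho} and Step 2, $\la\TT,Z_0\ra_{L^2}\ge8E$. So $y\ne0$, and Bessel's inequality yields
\begin{equation}\label{bessel}
\|\TT\|_2^2\ge\frac{160}3(N_++N_-)+\frac{64E}{|y|^2}.
\end{equation}
Every point is at distance at least $|y|$ from one of $\pm y$. Hence $\min(|F^+|,|F^-|)\le1/(4|y|^2)$. For $\alpha\ge\beta\ge0$ we have $(\alpha^2+\beta^2)^{3/2}\le\alpha^3+\beta^3+\frac32\alpha\beta^2$. Consequently
\[
1=\int|F|^3\le N_++N_-+\frac3{8|y|^2}\int|F^+||F^-|\le N_++N_-+\frac{3E}{8|y|^2}.
\]
Since $\frac{160}3\cdot\frac38=20<64$, \eqref{bessel} gives $\|\TT\|_2^2\ge\frac{160}3$.
\end{proof}

Given $\eps>0$, Proposition~\ref{p:sharp} provides $\theta_1<1$ such that $\|F\|_3^3\le(\frac3{160}+\eps)(1-\vartheta)^{-2}\|T\|_2^2$ for all $\dot H^\infty$ connections of energy $2\vartheta^2E$ with $\theta_1\le\vartheta<1$. We integrate this using \eqref{theta}, and apply Section~\ref{ss:sub} once $\vartheta(s)\le\theta_1$. The result is
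\[
\Q(2\theta^2E)^3\le\Big(\frac3{160}+\eps\Big)\frac{2E}{1-\theta}+\frac C{1-\theta_1}.
\]
This proves the upper bound in \eqref{goal}.

\subsection{The lower bound}\label{ss:lower}
Choose unit vectors $\xi_1,\xi_2,\xi_3\in\g$ that maximize $\la[\xi_1,\xi_2],\xi_3\ra$. By \eqref{norm}, $[\xi_1,\xi_2]=4\sqrt6\,\xi_3$, and likewise cyclically. So these vectors are orthonormal and span a copy of $\mathfrak{su}(2)$. We identify it with the imaginary quaternions through $\mathbf i,\mathbf j,\mathbf k=\xi_1/\sqrt{24},\xi_2/\sqrt{24},\xi_3/\sqrt{24}$.

Identify $\R^4$ with the quaternions, put $r=|x|$, and consider the equivariant connections
\[
A=w(r)\,r^{-2}\operatorname{Im}(\bar x\,dx).
\]
By uniqueness, the flow preserves this class. With $'=r\partial_r$, the standard formulas are (compare \cite{SST})
\begin{equation}\label{equi}
|F|^2=\frac{w'^2+4w^2(1-w)^2}{8r^4},\qquad r^2\partial_sw=w''-4w(1-w)(1-2w).
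\end{equation}
The instanton is $w=r^2/(\lambda+r^2)$, for which $|F|=U_\lambda$. For $\lambda>0$ define
\[
w_\lambda=\frac1{1+z},\qquad z=\frac\lambda{r^2}+b+r^2,\qquad b=\sqrt{1+4\lambda}-1\le2\lambda .
\]
The corresponding connection is $\operatorname{Im}(\bar x\,dx)/(\lambda+(1+b)r^2+r^4)$, which lies in $\dot H^\infty$.

\step{Step 1: The energy}
The function $w_\lambda$ is invariant under $r\mapsto\sqrt\lambda/r$, which fixes $r_*=\lambda^{1/4}$. Also $w_\lambda'-2w_\lambda(1-w_\lambda)=-(4r^2+2b)w_\lambda^2$. Completing the square in \eqref{equi}, we find that the energy is
\[
2E\,h(w_\lambda(r_*))+3E\int_0^{r_*}(4r^2+2b)^2w_\lambda^4\,\frac{dr}r .
\]
As $\lambda\to0$ we have $1-w_\lambda(r_*)\sim2\sqrt\lambda$, so $h(w_\lambda(r_*))=1-12\lambda+o(\lambda)$. The integral is $4\lambda+o(\lambda)$. Indeed, its main part follows by dominated convergence in the variable $r/r_*$, and the terms containing $b$ are $O(\lambda^{3/2})$ because $w_\lambda\le\min(1,r^2/\lambda)$. Thus the energy is $2\theta^2E$, where $\theta$ depends continuously on $\lambda$ and
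\begin{equation}\label{deficit}
1-\theta=3\lambda+o(\lambda).
\end{equation}

\step{Step 2: A barrier}
We have $z''=4(z-b)$. Since $b^2+2b=4\lambda$, we also have $4z^2-z'^2=8b(1+z)$. Hence
\[
w_\lambda''-4w_\lambda(1-w_\lambda)(1-2w_\lambda)=-w_\lambda^2\Big(z''-4z+\frac{2(4z^2-z'^2)}{1+z}\Big)=-12b\,w_\lambda^2 .
\]
Let $\lambda(s)=\lambda_0e^{24s}$. Then $r^2\partial_sw_{\lambda(s)}\le-24\lambda w_\lambda^2\le-12b\,w_\lambda^2$, so $w_{\lambda(s)}$ is a subsolution of \eqref{equi}.

Let $w$ be the solution with initial value $w_{\lambda_0}$. For small $\lambda_0$ it is global, by \eqref{deficit} and Section~\ref{ss:sub}. The function $v=w/r^2$ is smooth, and it is bounded on finite time intervals because $\partial A$ is. It solves
\[
\partial_sv=\Delta_{\R^6}v+12v^2-8r^2v^3 .
\]
The difference $v-w_{\lambda(s)}/r^2$ is therefore a bounded supersolution of a linear heat equation whose potential is bounded above. By the maximum principle,
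\begin{equation}\label{barrier}
w(s,r)\ge w_{\lambda(s)}(r).
\end{equation}

\step{Step 3: The curvature}
Write $\lambda=\lambda(s)$. By \eqref{barrier}, $w(s,\cdot)$ takes every value between $0$ and $w_\lambda(r)$ on $[0,r]$. Hence
\[
\int_{B_r}|F(s)|^2\ge\pi^2\int_0^r|w(1-w)w'|\,\frac{d\rho}\rho\ge E\,h(w_\lambda(r)).
\]
Fix $M>0$ and let $B=B_{M\sqrt\lambda}$. As $\lambda\to0$, the right side is at least $(1-o(1))\int_{B_r}U_\lambda^2$, uniformly for $r\le M\sqrt\lambda$. The function $U_\lambda1_B$ is a positive superposition of indicator functions of such balls. So $\int_B|F|^2U_\lambda\ge(1-o(1))\int_BU_\lambda^3$, and H\"older's inequality gives $\int|F|^3\ge(1-o(1))\int_BU_\lambda^3$. Since $M$ is arbitrary,
\[
\|F(s)\|_3^3\ge(1-o(1))\frac{3E}{10\lambda(s)}\qquad\text{as }\lambda(s)\to0 .
\]
Integrate over $0\le s\le s_1$, let $\lambda_0\to0$, and then let $s_1\to\infty$. For the initial connection $a$ we obtain, using \eqref{deficit},
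\[
\Q(a)^3\ge(1-o(1))\frac{3E}{240\lambda_0}=(1-o(1))\frac{3E}{80(1-\theta)} .
\]
Every $\theta$ close to $1$ occurs in this way. This completes the proof of \eqref{goal}, and hence of \eqref{limit}.

\step{Step 4: The remaining lower bounds}
The same solutions give the lower bound in \eqref{twosided} for $\theta$ close to $1$, with constants independent of $\mathbf G$. For the other values of $\theta$, take $a=c\,\alpha\,\xi_1$, where $\alpha$ is a fixed real Schwartz $1$-form with $d\alpha\neq0$. For these data the flow is linear, so $\Q(2\theta^2E)\gtrsim\theta$. This finishes the proof of Theorem~\ref{t:opt}.

Finally, the curvature of the equivariant solution at the origin is $v(s,0)\,d\bar x\wedge dx$. This form has a single duality, and by \eqref{barrier} its norm is $v(s,0)\ge1/\lambda(s)$. At $s=1/24$ we get
\[
s|F(s,0)|\ge\frac1{24e\lambda_0}=\frac{1+o(1)}{8e(1-\theta)}.
\]
A reflection of $\R^4$ gives the opposite duality. This proves the last assertion of Theorem~\ref{t:comp}.\qed

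\end{document}
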